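# Normal spin diffusion at every electric field in the weakly interacting infinite-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze spin transport in the Hubbard model on the infinite-coordination Bethe lattice in a constant electric field $E$. Simulations have indicated anomalous diffusion, and Stark many-body localization once the field exceeds the interaction $U$. Starting from the dynamical mean-field equations, with no approximation to the impurity problem, we prove that neither occurs for small-amplitude waves at weak coupling. For every $E>0$ and every sufficiently small fixed $U\neq0$, a spin density wave on the infinite-temperature state relaxes as $e^{-Dk^2t}$ in the hydrodynamic limit, with $0<D<\infty$. Every wave with $k\neq0$ has a finite relaxation time. We obtain $D=\kappa(E)U^2+o(U^2)$, where $\kappa$ has an explicit variational form and falls only as $E^{-3}$ at large field. The admissible range of $U$ depends on $E$ and does not reach the simulated couplings.

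---

Whether localization survives interactions is a basic question about isolated quantum matter [1]. A uniform electric field poses it without disorder, since free lattice fermions cannot spread along the field [2]. Numerical studies suggested that this confinement persists in interacting systems, a scenario called Stark many-body localization (Stark-MBL) [3]. Experiments have found slow or arrested relaxation [4].

The thermodynamic limit remains unsettled. Finite chains delocalize at times that grow with their length [5], and a symmetry argument gives delocalization when the long-time limit is taken first [6]. Emergent dipole conservation predicts subdiffusion of charge [7,8]. Recent theorems establish spectral localization [9], and confinement on a half-line [10], for a fixed number of interacting particles. They do not determine transport at positive density.

In infinite dimensions the thermodynamic limit is described by dynamical mean-field theory (DMFT) [11]. Atanasova, Erpenbeck, Gull, Bar Lev and Cohen used it to simulate spin density waves on a tilted Bethe lattice [12]. Fitting the decay to $\exp(-D_\mu|k|^{2\mu}t)$, they found an exponent $\mu$ that varies non-monotonically with the field. They also found apparent localization for $E\gtrsim U$.

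In this Letter we determine the hydrodynamic limit of that model at weak coupling. We prove that $\mu=1$ at every field, so that an arbitrarily weak interaction destroys Stark localization of spin. The interaction is held fixed while time and wavelength diverge, and no reservoir, noise or kinetic approximation is introduced. Boltzmann theory had anticipated diffusion proportional to the collision rate in tilted lattices [13]. Our strategy of following a hydrodynamic eigenvalue away from the kinetic limit has a precedent for a single particle in a thermal medium [14].

***Model.—*** Each site $j$ of a Bethe lattice carries an integer layer index $x_j$ and has $Z/2$ neighbors in each adjacent layer. In the static gauge, the Hamiltonian of Ref. [12] is

$$
H=-\frac1{\sqrt Z}\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)+E\sum_{j\sigma}x_jn_{j\sigma}. \tag{1}
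$$

Let $m_j=n_{j\uparrow}-n_{j\downarrow}$, and let $\langle\cdot\rangle$ be the normalized trace. We prepare the state $\bigotimes_j\frac14[1+\epsilon\cos(kx_j)m_j]$. To first order in $\epsilon$, the normalized amplitude of the wave is

$$
P_k(t)=\lim_{Z\to\infty}2\sum_je^{ikx_j}\langle m_0(t)m_j\rangle,\qquad x_0=0. \tag{2}
$$

This is a positive-definite function of $t$ with $P_k(0)=1$ (Supplemental Material, Sec. S1). Throughout, $E>0$, and $C$ denotes positive constants that may depend on $E$.

***Analytical solution.—*** DMFT replaces each layer by an Anderson impurity whose hybridization is the average of the Green's functions of the two adjacent layers. We take as given the standard result that these equations describe the $Z\to\infty$ dynamics, including its linear response [11,12]. Everything else is derived from them.

At $\epsilon=0$, with frequencies measured from the local potential,

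$$
G(z)^{-1}=z-\Delta(z)-\Sigma(z),\qquad \Delta(z)=\tfrac12[G(z+E)+G(z-E)]. \tag{3}
$$

Write $z=\omega+i\eta$ with $\eta>0$, and regard all quantities as functions of $\omega$. Causality gives $a=-\operatorname{Im}G>0$ and $s=-\operatorname{Im}\Sigma\ge0$. Also $\int a\,d\omega=\pi$, and $a$ is even by particle–hole symmetry. With

$$
(T_ky)(\omega)=\tfrac12\left[e^{ik}y(\omega-E)+e^{-ik}y(\omega+E)\right],
$$

the imaginary part of Eq. (3) reads

$$
a=|G|^2(\eta+s+T_0a). \tag{4}
$$

Operators of the impurity model form a Hilbert space with product $(X|Y)=\langle X^\dagger Y\rangle$. The Liouvillian $LX=[X,H_{\rm imp}]$ is self-adjoint, and $X(t)=e^{-iLt}X$. For $\gamma=(c^\dagger_\uparrow,c^\dagger_\downarrow,c_\uparrow,c_\downarrow)$, define

$$
R_\alpha(t)=\{c_\uparrow(t),\gamma_\alpha\},\qquad \psi_\alpha(z)=-i\int_0^\infty e^{izt}R_\alpha(t)\,dt .
$$

Set $\omega_\alpha=\omega-L$ for $\alpha=1,2$ and $\omega_\alpha=L-\omega$ for $\alpha=3,4$. With the signs $\varsigma=(+,-,-,+)$, the exact spin response kernel of the impurity is

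$$
(Kp)(\omega)=\sum_\alpha\varsigma_\alpha\,(\psi_\alpha|\,p(\omega_\alpha)\,|\psi_\alpha). \tag{5}
$$

For large $\eta$, linearizing DMFT gives (Sec. S1)

$$
y=K\Big(T_ky+\frac1{2\pi}\Big),\qquad \int y\,d\omega=\hat P_k(2\eta)\equiv\int_0^\infty e^{-2\eta t}P_k(t)\,dt. \tag{6}
$$

For every $\eta>0$, spin conservation gives the Ward identity

$$
a=K(T_0a+\eta). \tag{7}
$$

***Diffusion.—*** Normal diffusion means that $P_k(t/k^2)\to e^{-Dt}$ as $k\to0$, with $0<D<\infty$. Subdiffusion or localization would give the limit $1$, and superdiffusion would give $0$. At fixed wavelength we use the relaxation time $\tau_k=\lim_{\eta\to0}\hat P_k(2\eta)$, which is infinite if part of the wave freezes.

The free system is localized. At $U=0$, $2\langle m_0(t)m_j\rangle$ is a single-particle transition probability. The hopping operator has norm at most $2$, so energy conservation gives $\|x(t)-x\|\le4/E$. Hence $\operatorname{Re}P_k(t)\ge1-8k^2/E^2$ at all times.

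***Results.—*** Let $G^0$ be the Green's function at $U=0$, and let $A=a^0/\pi=-\operatorname{Im}G^0(\omega+i0)/\pi$ be its spectral function, which we show to be continuous. With the convolution $\rho=A*A$, define

$$
\kappa(E)=\frac\pi4\inf_f\iint\rho(\omega+\omega')A(\omega)A(\omega')\,[f(\omega)-f(\omega')]^2\,d\omega\,d\omega'. \tag{8}
$$

The infimum runs over real $f$ for which $f(\omega)-\omega/E$ is bounded and $E$-periodic.

**Theorem.** *For every $E>0$ there is $U_0(E)>0$ such that the following hold for $0<|U|\le U_0(E)$.*

*(i) There is $D\in(0,\infty)$ such that, uniformly on bounded intervals of $t\ge0$,*
$$\lim_{k\to0}P_k(t/k^2)=e^{-Dt}.$$

*(ii) For all $0<|k|\le\pi$, the relaxation time exists and $\tau_k\le C/(U^2k^2)$. Moreover, $k^2\tau_k\to1/D$ as $k\to0$.*

*(iii) As $U\to0$, $D/U^2\to\kappa(E)>0$. As $E\to\infty$, $E^3\kappa(E)$ stays between two positive constants.*

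Equation (8) describes collisions between opposite spins. One fermion can move up the potential while the other moves down. This transports spin at no cost in field energy.

The proof rests on three propositions, established in the Supplemental Material. Write $(y,y')=\int\bar yy'\,d\omega$. Let $\mathcal Y$ be the space with norm $\|y\|_{\mathcal Y}^2=\int(1+\omega^2)|y|^2d\omega$, and let $\mathcal Y_0$ be its subspace with $\int y\,d\omega=0$. The dual space $\mathcal Y^*$ contains all bounded functions. Define the golden-rule kernel and linewidth

$$
\Gamma^0(\omega,\omega')=\tfrac14\rho(\omega+\omega'),\qquad s^0=\Gamma^0a^0=\tfrac14\rho*a^0 .
$$

**Proposition 1 (the exact vertex).** *For small $|U|$, the map $K:\mathcal Y^*\to\mathcal Y$ is invertible and $K^{-1}=|G|^{-2}-\Gamma$. Here $\Gamma$ is real and symmetric, with norm at most $CU^2$ on $L^2$. The operator $K^{-1}$ is real-analytic in $\eta>0$. It stays bounded and converges strongly as $\eta\to0$, which defines it at $\eta=0$. As $(U,\eta)\to(0,0)$,*

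$$
G\to G^0\ \text{ and }\ s/U^2\to s^0\ \text{ uniformly},\qquad \Gamma/U^2\to\Gamma^0\ \text{ in norm on }L^2 .
$$

Put $B_k=K^{-1}-T_k$. Equations (6) and (7) become $B_ky=1/2\pi$ and $B_0a=\eta$.

**Proposition 2 (a single slow mode).** *For small $U\ne0$, all $\eta\geq0$ and all $k$,*

$$
(v,B_kv)\ge U^2\|v\|_{\mathcal Y}^2/C\qquad(v\in\mathcal Y_0). \tag{9}
$$

*For any $k_0>0$, the same bound holds on all of $\mathcal Y$ when $k_0\le|k|\le\pi$, with $C$ and the range of $U$ depending on $k_0$.*

We may therefore define

$$
\lambda(\eta,k)=\min_{v\in\mathcal Y_0}\big(a+v,\,B_k(a+v)\big). \tag{10}
$$

**Proposition 3 (the decay rate).** *As $(U,k)\to(0,0)$ with $U,k\ne0$, $\lambda(0,k)/(U^2k^2)\to\pi\kappa(E)/2$. The number $\kappa(E)$ is positive, and is of exact order $E^{-3}$ at large $E$.*

*Proof of the theorem.* The minimizer $y_*=a+v$ in Eq. (10) satisfies $B_ky_*=\lambda/\pi$. Pairing it with the solution of Eq. (6) gives

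$$
\hat P_k(2\eta)\,\lambda(\eta,k)=\pi/2 \tag{11}
$$

for large $\eta$. Both factors are real-analytic on $\eta>0$: the first because $|P_k|\le1$, and the second by Propositions 1 and 2. So Eq. (11) holds for all $\eta>0$.

Let $a_E(\omega)=\frac12[a(\omega+E)-a(\omega-E)]$. Then

$$
B_ka=\eta+(1-\cos k)T_0a+i\sin k\;a_E .
$$

The constant $\eta$ annihilates $\mathcal Y_0$, and $(a,a_E)=0$. Since $B_k-B_0=O(k)$, completing the square in Eq. (10) gives

$$
\frac2\pi\lambda(\eta,k)=2\eta+D_\eta k^2+O(|k|^3),\qquad
D_\eta=\frac1\pi(a,T_0a)-\frac2\pi(a_E,B_0^{-1}a_E). \tag{12}
$$

The inverse is that of the form restricted to $\mathcal Y_0$. At fixed $U$, Eq. (9) makes the remainder uniform in $0\le\eta\le1$. Strong convergence and Eq. (9) also give $D_\eta\to D\equiv D_0<\infty$ and $\lambda(\eta,k)\to\lambda(0,k)$ as $\eta\to0$. Proposition 3 now yields (iii), and in particular $D>0$ for small $U$.

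Setting $2\eta=\ell k^2$ in Eqs. (11) and (12), we find $k^2\hat P_k(\ell k^2)\to1/(\ell+D)$ for every $\ell>0$. By Bochner's theorem, $P_k(t/k^2)$ is the characteristic function of a probability measure. We have shown that the Stieltjes transforms of these measures converge to that of the Cauchy law of width $D$. The measures therefore converge weakly, which proves (i).

Finally, $\tau_k=\pi/[2\lambda(0,k)]$. The bound $\lambda(0,k)\ge U^2k^2/C$ follows from Proposition 3 for $|k|$ below some $k_0(E)$, and from Proposition 2 for the remaining $k$. Together with Eq. (12), this proves (ii). ∎

***Discussion.—*** We have derived the spin diffusion equation for the weakly interacting model at every field. The first term of $D_\eta$ in Eq. (12) is the bubble, which gives the whole answer in DMFT at zero field [11]. For $E>0$ the vertex term cancels it at order $U^0$, so the result depends on controlling the full vertex down to the real axis.

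The theorem covers arbitrarily large ratios $E/U$. For small-amplitude waves it therefore excludes an insulating phase occupying the region $E\gtrsim U$. A decaying charge current is consistent with this conclusion, because energy conservation bounds its time integral at any $U$ [8].

Our $U_0(E)$ is not explicit and is at most of order $1/E$ at large field. The simulations of Ref. [12] use $U=1$–$4$ and singly occupied waves of full amplitude, and we prove nothing about that regime. If the law $D\sim U^2/E^3$ is extrapolated to $U=2$ and $E=5$, a wave of period twelve has a lifetime of order $10^2$. This is well beyond the simulated times $t\le10$, and suggests slow diffusion as an explanation of the apparent freezing.

Two extensions remain open. Our proof shows that local anticommutators are square integrable in time, which may fail at stronger coupling through an impurity scrambling transition [15]. It also uses the continuous free spectrum of the tilted Bethe lattice. A hypercubic lattice with a diagonal field has a discrete ladder and needs a different argument.

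## Supplemental Material

### S1. The response equation

*Positivity.* At finite $Z$ the lattice is the Cayley graph of a free group, and $x_j$ is a homomorphism to the integers. For traceless, number-conserving local operators, consider the form $\sum_je^{ikx_j}\langle X^\dagger Y_j\rangle$, where $Y_j$ is the translate of $Y$.

Translations permute the nontrivial Majorana monomials freely, up to signs. For $Y=X$, each orbit therefore contributes the squared modulus of a Fourier sum, and the form is nonnegative. The Lieb–Robinson bound [16] gives faster than exponential spatial decay at fixed time, so the form extends to evolved operators. It is invariant under the dynamics. Hence Eq. (2) is a limit of positive-definite functions.

*Linearization.* Replace $\cos kx$ by $e^{ikx}$ in the initial state. Let $e^{ikx}y(t,t')$ be twice the first-order change of the expectation of $[c_\uparrow^\dagger(t'),c_\uparrow(t)]$ in layer $x$, with the local phase $e^{-iEx(t-t')}$ removed. Then $y(t,t)=P_k(t)$, and the spin-down change has the opposite sign.

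The impurity's initial state changes, as do the Keldysh and retarded parts of its hybridization. The retarded change amounts to altering the Hamiltonian in the trace state. Every commutator has zero mean there, so it does not contribute. By self-consistency, the Keldysh change is $\pm\cos[E(u-u')-k]\,y(u,u')$ for the two spins.

Write the bath coupling as $\sum_\sigma(c^\dagger_\sigma b_\sigma+\text{h.c.})$. For a bath orbital $f$, let $\beta_f(u)$ be the anticommutator of the freely evolved $b_\sigma$ with $b^\dagger_\sigma(f)$. Duhamel's formula gives

$$
\begin{aligned}
\{c_\uparrow(t),b_\sigma^\dagger(f)\}&=-i\int_0^t\beta_f(u)\,\{c_\uparrow(t),c^\dagger_\sigma(u)\}\,du,\\
\{c_\uparrow(t),b_\sigma(f)\}&=i\int_0^t\overline{\beta_f(u)}\,\{c_\uparrow(t),c_\sigma(u)\}\,du .
\end{aligned}\tag{S1}
$$

Cyclicity of the trace gives

$$
\langle[X_1,X_2][X_3,X_4]\rangle=\langle\{X_1,X_4\}\{X_2,X_3\}\rangle-\langle\{X_1,X_3\}\{X_2,X_4\}\rangle. \tag{S2}
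$$

The bath perturbation $\frac\epsilon2[b^\dagger_\sigma(f),b_\sigma(f')]$ produces the Keldysh change $\beta_f(u)\overline{\beta_{f'}(u')}$. Such products span a dense set on bounded time intervals, because the bath spectrum is continuous (Sec. S2). They therefore determine the response kernel.

Evaluate their effect with Eqs. (S1) and (S2), and treat the initial perturbation $\epsilon m$ with Eq. (S2). With $R_\alpha(t,u)=e^{-iLu}R_\alpha(t-u)$, the result is

$$
y(t,t')=\sum_\alpha\varsigma_\alpha\int_0^t\!du\int_0^{t'}\!du'\,\big(R_\alpha(t',u')\big|R_\alpha(t,u)\big)\,p_\alpha(u,u'). \tag{S3}
$$

Here $p_{1,2}(u,u')=p_{3,4}(u',u)=\delta(u)\delta(u')+\cos[E(u-u')-k]\,y(u,u')$, and the delta functions carry full weight.

The kernel is bounded, so $y$ grows at most exponentially. For large $\eta$, the transform

$$
y(\omega)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty e^{izt-i\bar zt'}y(t,t')\,dt\,dt'
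$$

turns Eq. (S3) into Eq. (6).

At $k=0$ the perturbation is the conserved total spin, so $y(t,t')=2\langle c_\uparrow(t)c^\dagger_\uparrow(t')\rangle$. Its transform is $a/(2\pi\eta)$ for every $\eta>0$. This proves Eq. (7).

### S2. Bounds up to the real axis

*The Dyson equation.* Let $M=5(2E+1+6/E)$. We first show that $|\Sigma|\le E/4$ on a horizontal line implies $|G|\le M$ there. Since $|G|\le1/\eta$, we may assume $\eta\le1$.

Put $G_n=G(z+nE)$, $a_n=-\operatorname{Im}G_n$, $\zeta_n=z+nE-\Sigma(z+nE)$ and $q_n=G_nG_{n+1}/2$. Equation (3) becomes

$$
\zeta_nG_n=1+q_n+q_{n-1}. \tag{S4}
$$

Equation (4) gives $a_n\ge|G_n|^2(a_{n+1}+a_{n-1})/2$ and $a_{n\pm1}\ge|G_{n\pm1}|^2a_n/2$. Hence

$$
|q_n|^2+|q_{n-1}|^2\le1,\qquad |G_n|\le3/|\zeta_n| . \tag{S5}
$$

Choose $|\operatorname{Re}z|\le E/2$. Then $|G_n|\le12/E$ for $n\ne0$. One of $|q_0|,|q_{-1}|$ is at most $2^{-1/2}$. Suppose it is $|q_0|$, the other case being symmetric. Since $1+q_0=G_1(\zeta_1-G_2/2)$,

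$$
|G_0|=\frac{2|q_0|}{|1+q_0|}\,|\zeta_1-G_2/2|\le M .
$$

*The impurity.* Let $H_U$ be the local interaction. The identity

$$
\{X,Y_1Y_2Y_3\}=\{X,Y_1\}Y_2Y_3-Y_1\{X,Y_2\}Y_3+Y_1Y_2\{X,Y_3\}
$$

gives $\{X,[H_U,\gamma_\alpha]\}=U\sum_\beta V_{\alpha\beta}\{X,\gamma_\beta\}$. The entries of $V$ multiply by bounded operators from the left and right. Their norms sum to at most $5/2$ in each row and column, so $\|V\|\le3$. Explicitly, for a four-component vector $\chi$ and for $\mathbf e=(1,0,0,0)$,

$$
\begin{aligned}
(V\chi)_1&=\chi_1(n_\downarrow-\tfrac12)-c^\dagger_\uparrow\chi_2c_\downarrow+c^\dagger_\uparrow c^\dagger_\downarrow\chi_4,\\
w\equiv V\mathbf e&=(n_\downarrow-\tfrac12,\ -c^\dagger_\downarrow c_\uparrow,\ 0,\ c_\downarrow c_\uparrow).
\end{aligned}
$$

Because $L$ is a derivation, $i\dot R_\alpha=LR_\alpha+\{c_\uparrow(t),[H_{\rm imp},\gamma_\alpha]\}$. Use Eq. (S1) and the evenness of the bath spectrum. With $\Delta(u)$ the retarded hybridization in time,

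$$
i\dot R(t)=LR(t)+\int_0^t\Delta(u)e^{-iLu}R(t-u)\,du+UVR(t),\qquad R(0)=\mathbf e .
$$

Thus $\psi=\mathcal G(z-L)(\mathbf e+UV\psi)$, where $\mathcal G=(z-\Delta)^{-1}$.

Let $\Pi$ project onto traceless operators; it commutes with $L$. We have $\langle\psi_1\rangle=G$, and the other components are traceless because both spin populations are conserved. So $\psi=G(\mathbf e+\chi)$ with $\chi=\Pi\chi$. Separating the traceless and scalar parts gives the exact equations

$$
\chi=U\mathcal G(z-L)\tilde w,\qquad \tilde w=w+\Pi V\chi,\qquad \Sigma=U\sum_\alpha\varsigma_\alpha(w_\alpha|\chi_\alpha). \tag{S6}
$$

We close these by a small-gain argument, as in feedback theory [17]. Let $|U|\le1/(12M)$, and suppose $|\mathcal G|\le2M$ on a horizontal line. Since $\|w\|\le1$, Eq. (S6) gives

$$
\|\chi\|\le4M|U|,\qquad|\Sigma|\le4MU^2\le\frac1{36M}\le\frac E4 . \tag{S7}
$$

Then $|G|\le M$, and $|\mathcal G|=|G|/|1+\Sigma G|\le36M/35$, which improves the supposition.

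The function $\sup_\omega|\mathcal G|$ is continuous in $\eta>0$ and at most $1/\eta$. These bounds therefore propagate from large $\eta$ to all $\eta>0$. In particular, the spectral measures of $G$ and $\Delta$ have bounded densities. Equation (3) also gives

$$
1/C\le(1+\omega^2)|G|^2\le C\qquad(0<\eta\le1), \tag{S8}
$$

with locally uniform constants at larger $\eta$. By Eq. (4), $a\le C/(1+\omega^2)$ for $\eta\le1$.

### S3. The noninteracting limit

Let $h_k=|G|^{-2}-T_k$. Equation (4) yields

$$
(ag,h_k\,ag)=\int(\eta+s)a|g|^2d\omega+\frac12\int a(\omega)a(\omega+E)\,|g(\omega+E)-e^{ik}g(\omega)|^2d\omega. \tag{S9}
$$

Multiplication by $e^{ik\omega/E}$ conjugates $h_0$ into $h_k$. The operator $h_0$ decomposes into Jacobi matrices on the ladders $\omega+E\mathbb Z$, and Eq. (S9) holds on each ladder with sums in place of integrals. Their positivity means

$$
2\sum_n|q_n|\phi_n\phi_{n+1}\le\sum_n\phi_n^2\qquad(\phi\in\ell^2\text{ real}). \tag{S10}
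$$

Perron–Frobenius bounds of this kind are central to the theory of quadratic vector equations [18].

As $(U,z)\to(0,\omega)$ with $\omega$ real, every limit point of $(G_n)$ satisfies Eq. (3) with $\Sigma=0$. It also satisfies Eqs. (S8) and (S10), and $\operatorname{Im}G_n\le0$. We claim that only one sequence has these properties.

Suppose $G,G'$ are two such sequences, with $\delta=G-G'\ne0$. Then $\delta_n=G_nG_n'(\delta_{n+1}+\delta_{n-1})/2$. The sequence $\phi_n=|\delta_n|/|G_nG'_n|^{1/2}$ lies in $\ell^2$, and

$$
\sum\phi_n^2\le2\sum|q_nq_n'|^{1/2}\phi_n\phi_{n+1}\le\sum(|q_n|+|q_n'|)\phi_n\phi_{n+1}\le\sum\phi_n^2 .
$$

Equality holds throughout. The last equality makes $\phi$ a nonnegative eigenvector of an irreducible Jacobi matrix, so every $\phi_n>0$. The middle one gives $|q_n|=|q'_n|$.

The first equality forces $\delta_{n+1}$ and $\delta_{n-1}$ to share a phase. Then $\delta_n/\delta_{n\pm1}$ has the phase of $G_nG'_n$, so $q_nq_n'>0$. Thus $q'_n=\bar q_n$, and Eq. (S4) gives $G'_n=\bar G_n$ whenever $\omega+nE\ne0$. Both imaginary parts are nonpositive, so $\delta_n=0$ for those $n$. This contradicts $\phi_n>0$.

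Uniqueness and Eq. (S8) show that $G^0$ is continuous up to the real axis, and that $G\to G^0$ uniformly as $(U,\eta)\to(0,0)$.

Since $a^0=|G^0|^2T_0a^0$, the nonempty open set $O=\{a^0>0\}$ is $E$-periodic. Continuity of $A$ and $\rho(0)>0$ give

$$
\rho(\omega+\omega')>0\ \text{ on }O\times O,\qquad s^0>0\ \text{ on }\overline O. \tag{S11}
$$

For $\omega\notin\overline O$, the free Jacobi matrix $h^0_0$ has no null vector. Indeed, $G^0$ is real and analytic there, and its derivative is bounded along the ladder. Differentiating Eq. (3) gives $h_0^0(-\partial_\omega G^0)=1$. A null vector $\phi$ could be chosen positive, and $\phi=|G^0|^2T_0\phi$ makes it summable. Pairing it with the derivative identity would give $\sum\phi_n=0$.

### S4. Proof of Proposition 1

*Symmetry.* The four terms of Eq. (5) define finite positive measures

$$
K_\alpha(d\omega,d\omega')=(\psi_\alpha|\delta(\omega'-\omega_\alpha)|\psi_\alpha)\,d\omega\,d\omega'.
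$$

Take the upper sign for $\alpha=1,2$ and the lower for $\alpha=3,4$. Then

$$
\int e^{-i\omega u\pm i\omega'u'}K_\alpha=2\pi\int_0^\infty\!\!\int_0^\infty\delta(t-t'-u+u')\,e^{-\eta(t+t')}\big(R_\alpha(t')\big|e^{-iLu'}R_\alpha(t)\big)\,dt\,dt' .
$$

The Hamiltonian $H_{\rm imp}$ is real in the occupation basis. Apply transposition for $\alpha=1,2$, or complex conjugation for $\alpha=3,4$, followed by a spin flip for even $\alpha$. This sends $R_\alpha(t)$ to $e^{iLt}R_\alpha(t)$, and $e^{-iLu'}$ to $e^{iLu'}$.

The matrix element above therefore equals $(R_\alpha(t')|e^{iLu}R_\alpha(t))$ in the first case, and its complex conjugate in the second. So the transform is invariant under $(u,u')\to\mp(u',u)$. Each $K_\alpha$ is thus symmetric in $\omega,\omega'$.

*The leading term.* By Plancherel's theorem and Eqs. (S7) and (S8),

$$
\int_0^\infty\|\Pi R(t)\|^2dt\le CU^2 . \tag{S12}
$$

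For $\alpha=1,2,4$, $w_\alpha$ is, up to sign, half the commutator of two distinct components of $\gamma$. Apply Eq. (S2) to $(w_\alpha|w_\alpha(t))$ and split each anticommutator into scalar and traceless parts. Each anticommutator is a component of $R(t)$, up to an adjoint or a spin flip. Hence

$$
\left|(w_\alpha|w_\alpha(t))-\tfrac14\langle R_1(t)\rangle^2\right|\le\tfrac12\|\Pi R(t)\|^2 .
$$

By Eq. (S12), the spectral density of $L$ in $w_\alpha$ differs from $(a*a)/(4\pi^2)$, taken at $\eta=0$, by at most $CU^2$. By Sec. S3 it converges uniformly to $\rho/4$ as $U\to0$. Both densities have mass $1/4$, so the convergence also holds in $L^1$.

*The full kernel.* Equation (S6) gives $K=|G|^2+|G|^2\Lambda|G|^2$, where $\Lambda=\sum_\alpha\varsigma_\alpha\Lambda_\alpha$ and

$$
\Lambda_\alpha(\omega,\omega')=U^2\left|\frac{\mathcal G(\omega'+i\eta)}{G(\omega'+i\eta)}\right|^2(\tilde w_\alpha|\delta(\omega'-\omega_\alpha)|\tilde w_\alpha).
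$$

Each $\Lambda_\alpha$ is symmetric. By Schur's test, the $L^2$ operator norm of a symmetric kernel is at most the largest total variation of a row. Thus $\|\Lambda_\alpha\|\le CU^2$.

Moreover, $\tilde w=w+O(U)$ and $\mathcal G/G=1+O(U^2)$, uniformly in $z$. Applying the same test to differences gives, in norm,

$$
\Lambda/U^2\to\tfrac14[\rho(\omega-\omega')-\rho(\omega-\omega')+\rho(\omega+\omega')]=\Gamma^0 .
$$

Likewise, Eq. (S6) gives $\Sigma/U^2\to\frac14\rho*G^0$ uniformly, so $s/U^2\to s^0$.

For small $U$, $K=|G|(1+|G|\Lambda|G|)|G|$ is bounded and coercive on $\mathcal Y^*$, uniformly for $\eta\le1$. Its inverse has the stated form, with $\Gamma=\Lambda(1+|G|^2\Lambda)^{-1}=\Lambda+O(U^4)$.

*Dependence on $\eta$.* Continue Eq. (5) to complex $\eta$ by placing $\psi(\omega+i\bar\eta)$ in the bra and $\psi(\omega+i\eta)$ in the ket. Its matrix elements are analytic. By the Cauchy–Schwarz inequality they are dominated by translates of the kernels $K_\alpha$ at $\operatorname{Re}\eta$. Hence $K$ and $K^{-1}$ are analytic near the positive real axis.

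Since $R\in L^2(dt)$, $\psi$ converges in $L^2(d\omega)$ as $\eta\to0$. For bounded $p$, $Kp$ then converges in measure and is dominated by $C\|p\|_\infty/(1+\omega^2)$. It therefore converges in $\mathcal Y$. Density and uniform coercivity give strong convergence of $K$ and $K^{-1}$.

Finally, $G$ and $\Sigma$ converge almost everywhere, and $a$ converges in $\mathcal Y$. All the bounds and limits above thus extend to $\eta=0$. ∎

### S5. Proof of Proposition 2

We have $B_k=h_k-\Gamma$. We first show that, for small $U$ and $\eta$,

$$
(y,h_ky)\ge U^2\|y\|^2_{\mathcal Y}/C . \tag{S13}
$$

Since $h_k\ge\omega^2/2-C$, it suffices to prove $h_0\ge U^2/C$ on every ladder for $\eta>0$. The case $\eta=0$ follows by taking the limit.

If this fails, there are $(U_j,\eta_j,\omega_j)\to(0,0,\omega)$ and nonnegative unit vectors $\phi^{(j)}$ whose quadratic forms are $o(U_j^2)$. The diagonal entries grow quadratically, so a subsequence converges in $\ell^2$. Its limit is a null vector of the free Jacobi matrix, and is therefore strictly positive.

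Equation (S9) gives $h_0\ge s/M$, which forces $s^0(\omega)=0$. By Eq. (S11), $\omega\notin\overline O$. But Sec. S3 excludes a null vector there. This proves Eq. (S13).

Define the collision form

$$
\mathcal Q(g)=\int s^0a^0|g|^2d\omega-(a^0g,\Gamma^0a^0g)=\frac18\iint\rho(\omega+\omega')a^0(\omega)a^0(\omega')|g(\omega)-g(\omega')|^2d\omega\,d\omega' .
$$

**Lemma.** *Let $(U_j,\eta_j,k_j)\to(0,0,k)$ with $U_j\neq0$. Suppose $y_j\to y$ weakly in $\mathcal Y$ and $(y_j,B_{k_j}y_j)\le CU_j^2$. Then $y=a^0g$, where $g(\omega+E)=e^{ik}g(\omega)$ on $O$ and $\int s^0a^0|g|^2d\omega<\infty$. Moreover,*

$$
\liminf U_j^{-2}(y_j,B_{k_j}y_j)\ge\mathcal Q(g).
$$

*Proof.* The kernel $\Gamma^0$ is bounded, so it is Hilbert–Schmidt as a form on $\mathcal Y$. Hence $U_j^{-2}(y_j,\Gamma y_j)\to(y,\Gamma^0y)$, and $(y_j,h_{k_j}y_j)=O(U_j^2)$.

The forms $h_{k_j}$ converge in norm to $h_k^0\ge0$, so $h^0_ky=0$. By Sec. S3, $y$ vanishes outside $\overline O$.

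For any $\delta>0$, Eq. (S9) gives $h_k\ge s/(a+\delta)$, including at $\eta=0$. Use weak lower semicontinuity and then let $\delta\to0$:

$$
\int_{\overline O}\frac{s^0|y|^2}{a^0}\,d\omega\le\liminf U_j^{-2}(y_j,h_{k_j}y_j)<\infty .
$$

By Eq. (S11), $y$ also vanishes on $\overline O\setminus O$, so $y=a^0g$. The free version of Eq. (S9) gives the quasiperiodicity of $g$. Subtracting $(y,\Gamma^0y)$ from the last display proves the inequality. ∎

Suppose now that Proposition 2 fails for arbitrarily small $U$ and $\eta$. There is then a sequence as in the lemma, with $\|y_j\|_{\mathcal Y}=1$ and $\limsup U_j^{-2}(y_j,B_{k_j}y_j)\le0$.

Equation (S13) gives $(y,\Gamma^0y)\ge1/C$, so $y\ne0$. The lemma gives $\mathcal Q(g)=0$, so by Eq. (S11) $g$ is a nonzero constant on $O$. This contradicts $\int y\,d\omega=0$ in the first assertion, and $e^{ik}\ne1$ in the second.

Both assertions therefore hold for $\eta$ below some $\eta_0>0$. For $\eta\ge\eta_0$, Eq. (S9) gives $B_k\ge\eta_0/M-CU^2\ge\eta_0/(2M)$ for small $U$. Combining this with $B_k\ge\omega^2/2-C$ completes the proof. ∎

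### S6. Proof of Proposition 3

*The limit.* Set $\eta=0$. Equations (4) and (7) give $h_0a=\Gamma a=s$. Write $\theta=e^{ik\omega/E}=1+ikf_k$, so that $|f_k|\le|\omega|/E$ and $f_k\to f_0\equiv\omega/E$. Since $h_k\theta=\theta h_0$,

$$
B_k(\theta a)=ikr,\qquad r=f_ks-\Gamma(f_ka),\qquad(a,r)=0 .
$$

Minimizing the form $B_k$ over the vectors $\theta a+ikv$ gives

$$
\left|\frac1\pi\int\theta a\,d\omega\right|^2\frac{\lambda(0,k)}{U^2k^2}=\frac1{U^2}\min_{v\in\mathcal Y_0}\left[(f_ka,r)+2\operatorname{Re}(v,r)+(v,B_kv)\right]. \tag{S14}
$$

Let $(U,k)\to(0,0)$. The prefactor on the left tends to one. In $L^2$ we have $a\to a^0$ and $s/U^2=\Gamma a/U^2\to s^0$. Equations (4) and (S8) then give $f_ka\to f_0a^0$ in $\mathcal Y$. Consequently,

$$
r/U^2\to r^0\equiv f_0s^0-\Gamma^0(f_0a^0)\quad\text{in }\mathcal Y^* .
$$

By Eq. (9), the minimizers in Eq. (S14) are bounded in $\mathcal Y$ and satisfy $(v,B_kv)\le CU^2$. The lemma shows that each weak limit is $a^0g$ with $g$ periodic. Along the corresponding subsequence, the lower limit of Eq. (S14) is at least

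$$
(f_0a^0,r^0)+2\operatorname{Re}(a^0g,r^0)+\mathcal Q(g)=\mathcal Q(f_0+g)\ge\pi\kappa/2 .
$$

For the last step, take the real part of $g$ and truncate it. This is allowed because $\mathcal Q(g)\le2\int s^0a^0|g|^2d\omega$.

Conversely, let $g$ be real, bounded and periodic. Choose $v=\theta a(g-g_*)$, with the constant $g_*$ fixed by $\int v\,d\omega=0$. Then $h_kv=\theta s(g-g_*)$, and the trial value in Eq. (S14) tends to $\mathcal Q(f_0+g)$. Taking the infimum over $g$ proves the limit.

*Positivity.* Every admissible $f$ in Eq. (8) obeys $f(\omega+E)=f(\omega)+1$. Shift $\omega$ by $E$ in that integral, separately shift $\omega'$ by $E$, and average the two results. Since $(X+1)^2+(X-1)^2\ge2$,

$$
\kappa\ge\frac\pi4\iint\rho(\omega+\omega'+E)\min\{A(\omega+E)A(\omega'),\,A(\omega)A(\omega'+E)\}\,d\omega\,d\omega' . \tag{S15}
$$

The integrand is positive on $O\times O$, so $\kappa>0$.

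*Large field.* From here on $U=0$, and constants are independent of $E$.

For the upper bound, Sec. S2 gives $A\le CE$ everywhere, and Eq. (S5) gives $A\le C/E$ for $|\omega|\ge E/8$. Hence $\rho\le CE$ everywhere, and $\rho(\omega)\le C/E$ for $|\omega|\ge E/4$. The large-$z$ expansion of Eq. (3) gives $\int\omega^2A\,d\omega=1$.

Take $f$ to be the integer nearest to $\omega/E$, so that $\int f^2A\,d\omega\le4/E^2$. The region $|\omega+\omega'|\ge E/4$ contributes at most $CE^{-1}\cdot E^{-2}$ to Eq. (8). Elsewhere the integrand vanishes unless both $|\omega|$ and $|\omega'|$ are at least $E/4$. That region contributes at most $CE\cdot E^{-2}\cdot E^{-2}$. Thus $\kappa\le CE^{-3}$.

For the lower bound, write $G^0(\xi/E)=E\mathfrak g$, where $\mathfrak g$ is bounded. On this ladder, for bounded $\xi$,

$$
G_{\pm2}=O(1/E),\qquad 1/G_{\pm1}=E(\pm1-\mathfrak g/2)+O(1/E).
$$

Let $E\to\infty$ and $\xi\to0$. By Eqs. (S4) and (S5), every limit point of $\mathfrak g$ differs from $\pm2$ and satisfies

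$$
0=1+\frac{\mathfrak g}{2-\mathfrak g}-\frac{\mathfrak g}{2+\mathfrak g}.
$$

Since $\operatorname{Im}\mathfrak g\le0$, it equals $-2i$. There is therefore $\xi_0>0$ such that $a^0(\xi/E)\ge E$ for $|\xi|\le\xi_0$ and all large $E$.

Equation (4) then gives $a^0(E+\xi/E)\ge1/(CE)$ on the same range. Hence $\rho(E+\xi/E)\ge1/(CE)$ for $|\xi|\le\xi_0/2$. Restricting Eq. (S15) to $|\omega|,|\omega'|\le\xi_0/(4E)$ gives $\kappa\ge E^{-3}/C$. ∎
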